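# The inverse problem for the Gross–Pitaevskii equation with prescribed vortices: stable clusters, knots and links

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse method for the Gross–Pitaevskii equation (GPE) is extended to states with an arbitrary pattern of vortices, and their nonlinear stability is proved. In two dimensions (2D), any finite set of points with any nonzero integer charges is the exact zero set of a stationary state in a smooth, static, asymptotically harmonic trap. In 3D, any oriented knot or link, after an arbitrarily small deformation, is the entire zero set of such a state. In both cases, any positive density with a Gaussian tail may be prescribed outside an arbitrarily small neighborhood of the vortices. For the repulsive nonlinearity, all these states are orbitally stable once the amplitude exceeds a finite threshold. The underlying criterion is sharp for real-analytic profiles: such a profile becomes a local energy minimum at large amplitude if and only if its zeros do not disconnect space. We also give closed-form multi-vortex solutions and explicit bounds on the threshold for the Gaussian unit vortex.

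## 1. Introduction

A dilute Bose–Einstein condensate is governed by the Gross–Pitaevskii equation (GPE) [1], whose external potential can be shaped with great freedom by optical means [2]. It is therefore natural to choose a state first and look for a potential that supports it. Malomed and Stepanyants [3] developed this *inverse method* for real profiles and for single axisymmetric vortices of charges 1 and 2. They examined stability by simulations in 1D and left the 2D case open. The method was later applied to flat-top and multi-peak real profiles in up to three dimensions, with stability studied by variational and linearized analysis [4]. Exact axisymmetric vortices were also found for a modulated nonlinearity [5]. Earlier, it had been observed that a large background density stabilizes particular exact solutions in periodic potentials [6].

Vortices pose two difficulties. A complex ansatz generally produces a complex potential, singular at the zeros. Moreover, vortex patterns tend to be unstable. In the uniform planar problem, the only energetically stable nonconstant state with modulus tending to the background value is a single unit vortex [7]. In Ginzburg–Landau theory, local minimizers with circulation or vortices have been obtained from the topology of the domain [8], from variable coefficients that pin planar vortices [9,10], and near curves that locally minimize a line energy [11]. In particular, Ref. [10] obtains arbitrary planar patterns pinned near the zeros of a coefficient, for a large Ginzburg–Landau parameter. These works do not address the exact prescription of the density and the zero set.

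For knots, Berry's question [12] about the *linear* Schrödinger equation was answered by Enciso, Hartley and Peralta-Salas [13]: every link occurs as a part of the zero set of a highly excited eigenfunction. For the time-dependent GPE, knotted vortices have been constructed on finite time intervals [14]. In simulations, knots break up by reconnection [15], although they can be long-lived in anisotropic traps [16]. To our knowledge, no stationary state of the scalar GPE whose zero set is a given nontrivial knot has been proved to be stable.

The aim of this work is to remove both difficulties. We construct real smooth potentials for arbitrary vortex patterns in 2D and arbitrary links in 3D, with the density prescribed away from the cores. We prove that the resulting states are stable for all times, against all small perturbations, when the nonlinearity is repulsive and the amplitude is large. The arguments are entirely analytical.

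Section 2 formulates the method and establishes the stability criterion (Result I). Sections 3 and 4 give the 2D and 3D constructions (Results II and III), and Section 5 concludes. The matching procedure used in 3D is given in the Appendix.

## 2. The inverse method for complex profiles and the stability of its solutions

We use the scaled GPE of Ref. [3] in $\mathbb R^d$, $d\le3$:

$$i\varphi_t+\mu\varphi=-\Delta\varphi+u(x)\varphi+\sigma|\varphi|^2\varphi ,\tag{1}$$

where $\sigma=+1$ means repulsion and $\sigma=-1$ attraction. By a *trap* we mean a smooth real function that is bounded below by $c|x|^2-C$, with $c>0$, and whose derivatives of order two and higher are bounded. The energy space $X$ has the norm

$$\|v\|^2=\int\left[|\nabla v|^2+(1+|x|^2)|v|^2\right]dx .$$

It is compactly embedded in $L^2$ and $L^4$. If $u$ is a trap and $\sigma=+1$, every initial condition in $X$ generates a unique solution in $C(\mathbb R;X)$, which conserves the energy and the $L^2$ norm [17].

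### 2.1. Reconstruction of the potential

We call a nonzero smooth $\Phi\in X$ *admissible* if

$$\Delta\Phi=V\Phi\tag{2}$$

for some trap $V$. Being a bound state in a trap, $\Phi$ then decays rapidly together with its derivatives. For any $A>0$, any $\mu$ and either sign of $\sigma$, the function $\varphi=A\Phi$ is a stationary solution of Eq. (1) in the trap

$$u=V-\sigma A^2|\Phi|^2+\mu .\tag{3}$$

This is the prescription of Ref. [3]. Where $\Phi=\sqrt\rho\,e^{i\theta}\neq0$, Eq. (2) with real $V$ is equivalent to

$$\nabla\cdot(\rho\nabla\theta)=0,\qquad V=\frac{\Delta\sqrt\rho}{\sqrt\rho}-|\nabla\theta|^2 .\tag{4}$$

To construct admissible profiles, we must satisfy the first equation, make $V$ smooth at the zeros, and control $V$ at infinity. The last requirement can be settled at once.

*Behavior at infinity.* An *envelope* is any smooth positive function $f$ that equals $C\exp(-\frac12\sum_j\omega_jx_j^2)$, with $\omega_j>0$, outside some ball. Suppose that $\rho=f^2$ has this Gaussian form for $|x|>R_0$, that the first equation in (4) holds there, and that $f\nabla\theta$ is square integrable there. We claim that

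$$V-\sum_j\omega_j^2x_j^2\quad\text{and all its derivatives are bounded for }|x|\ge R_0+1.\tag{5}$$

Indeed, $\Delta\theta=2\sum_j\omega_jx_j\partial_j\theta$. Every derivative $v=\partial^\alpha\theta$ with $|\alpha|\ge1$ is therefore a single-valued solution of

$$\nabla\cdot(f^2\nabla v)=2(\alpha\cdot\omega)f^2v .$$

Testing this equation with $v$ times a squared cutoff shows, by induction on $|\alpha|$, that $fv$ and $f\nabla v$ are square integrable outside any ball of radius greater than $R_0$. Let $M$ be the maximum of $|v|$ on $|x|=R_0+1$. Testing with $(v-M)_+$ outside this sphere gives

$$\int f^2\left[|\nabla(v-M)_+|^2+2(\alpha\cdot\omega)\,v\,(v-M)_+\right]dx=0 .$$

Hence $v\le M$, and likewise $-v\le M$. Since $V=\sum_j(\omega_j^2x_j^2-\omega_j)-|\nabla\theta|^2$, property (5) follows.

### 2.2. Stability in the case of the repulsive nonlinearity

Let $\sigma=+1$, $\varphi=Aw$ and $g=A^2$. With potential (3), the conserved energy is, up to a factor and an additive constant,

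$$E(w)=Q(w)+\frac g2\int\left(|w|^2-|\Phi|^2\right)^2dx,\qquad Q(w)=\int\left(|\nabla w|^2+V|w|^2\right)dx .$$

By Eq. (2), $Q(\Phi+v)=Q(v)$. Therefore

$$E(\Phi+v)=Q_g(v)+O(\|v\|^3),\qquad Q_g=Q+2gP,\qquad P(v)=\int\left[\operatorname{Re}(\bar\Phi v)\right]^2dx .\tag{6}$$

The special feature of the inverse method is that neither $Q$ nor $P$ depends on the amplitude.

Let $Z$ be the zero set of $\Phi$. We call it *thin* if it has locally finite $(d-2)$-dimensional Hausdorff measure, or is empty when $d=1$. Finite sets in 2D and smooth links in 3D are thin. We write $\operatorname{dist}(w)=\min_\tau\|w-e^{i\tau}\Phi\|$.

**Result I.** *Let $\Phi$ be admissible and $\sigma=+1$.*

*(a) If $Z$ is thin, the threshold*

$$g_c=\sup_{v\in X,\ P(v)>0}\frac{-Q(v)}{2P(v)}\tag{7}$$

*is finite. For every $A^2>g_c$, the profile $\Phi$ is a strict local minimum of $E$ up to a constant phase. Moreover, there are $\delta,C>0$ such that every solution with $\operatorname{dist}(w(0))<\delta$ obeys*

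$$\operatorname{dist}(w(t))\le C\operatorname{dist}(w(0))\quad\text{for all }t\in\mathbb R .\tag{8}$$

*(b) If $\mathbb R^d\setminus Z$ is disconnected, $\Phi$ is not a local minimum of $E$ for any $A$, even at fixed $L^2$ norm.*

*(c) If $\Phi$ is real-analytic, one of these two cases always occurs.*

*Perturbations of the phase.* To prove (a), we first show that $P(v)=0$ implies

$$Q(v)\ge\int_{\mathbb R^d\setminus Z}|\Phi|^2|\nabla b|^2dx,\qquad\text{where }v=ib\Phi\text{ with }b\text{ real off }Z.\tag{9}$$

Suppose first that $v$ is bounded and has compact support disjoint from $Z$. We integrate the identity

$$|\nabla v|^2=|\Phi|^2|\nabla b|^2+\operatorname{Re}\left[\nabla\bar\Phi\cdot\nabla(b^2\Phi)\right]$$

and use Eq. (2). This gives (9) with equality, as in the classical ground-state factorization.

A general $v$ with $P(v)=0$ is a limit in $X$ of such functions. To see this, multiply $v$ by $\min(1,k/|v|)$ with $k$ large, then by a cutoff at infinity, and finally by $1-\eta_n$. Here $0\le\eta_n\le1$, $\eta_n=1$ near the relevant compact part of $Z$, and $\eta_n\to0$ in $H^1$. Such $\eta_n$ exist because compact sets of finite $(d-2)$-dimensional measure have zero capacity (see Ref. [18] for $d=3$; logarithmic cutoffs suffice for $d=2$). All the factors are real, so they preserve the condition $P(v)=0$. Fatou's lemma then yields (9).

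A thin closed set does not disconnect space. Consequently,

$$P(v)=0\ \text{ and }\ Q(v)\le0\quad\Longrightarrow\quad v\in\mathbb R\,i\Phi .\tag{10}$$

*Finiteness of the threshold.* We use a penalty argument of the Finsler–Hestenes type [19]. Let $Y=\{v\in X:\operatorname{Im}\int\bar\Phi v\,dx=0\}$. Adding a real multiple of $i\Phi$ to $v$ changes neither $Q$ nor $P$. If $g_c$ were infinite, there would thus be $v_n\in Y$ of unit $L^2$ norm with

$$Q(v_n)+2nP(v_n)<0 .$$

Since $Q(v)\ge c\|v\|^2-C\|v\|_{L^2}^2$, this sequence is bounded in $X$, and $P(v_n)\to0$. A subsequence converges weakly in $X$ and strongly in $L^2$. Its limit lies in $Y$, has unit $L^2$ norm, and satisfies $P=0$ and $Q\le0$. This contradicts (10).

*Nonlinear stability.* By (7) and (9), $Q_{g_c}\ge0$. For $g>g_c$, the form $Q_g=Q_{g_c}+2(g-g_c)P$ is nonnegative and, by (10), vanishes only on $\mathbb R\,i\Phi$. Its spectrum is discrete, so

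$$Q_g(v)\ge c\|v\|^2\quad\text{for }v\in Y.\tag{11}$$

Given $w$ with small $\operatorname{dist}(w)$, choose $\tau$ to minimize $\|w-e^{i\tau}\Phi\|_{L^2}$. Then $v=e^{-i\tau}w-\Phi$ belongs to $Y$, and $\|v\|$ is comparable to $\operatorname{dist}(w)$. Equations (6) and (11) give

$$c\operatorname{dist}(w)^2\le E(w)\le C\operatorname{dist}(w)^2$$

whenever $\operatorname{dist}(w)$ is small enough. Conservation of $E$ and continuity in $t$ now imply (8). This proves (a).

*Sharpness.* For (b), let $w_\tau$ equal $e^{i\tau}\Phi$ on one component of $\mathbb R^d\setminus Z$ and $\Phi$ elsewhere. It belongs to $X$, tends to $\Phi$ as $\tau\to0$, and has the same modulus and energy as $\Phi$. If $\Phi$ were a local minimum at fixed norm, so would be $w_\tau$ for small $\tau\ne0$. Then $(-\Delta+V)w_\tau=\lambda w_\tau$, and restriction to another component gives $\lambda=0$. Thus $w_\tau-\Phi$ is a nonzero solution of Eq. (2) that vanishes on an open set. This is impossible by unique continuation.

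For (c), the set $Z$ is real-analytic. If its dimension is at most $d-2$, it is thin [20]. Otherwise it has dimension $d-1$. By the Borel–Haefliger theorem [21], its top-dimensional part is a nonzero locally finite cycle modulo 2. A loop in $\mathbb R^d$ therefore cannot meet $Z$ in just one transverse crossing at a regular point. The two sides of such a point lie in different components of the complement, which is case (b).

## 3. Exact vortex solutions of the two-dimensional Gross–Pitaevskii equation

In this section $z=x_1+ix_2=re^{i\vartheta}$.

### 3.1. Construction for an arbitrary set of vortices

**Result II.** *Let $f$ be an envelope, $z_1,\dots,z_m$ distinct points, $J_1,\dots,J_m$ nonzero integers, and $U$ a bounded neighborhood of the points. There is an admissible $\Phi$ that vanishes exactly at the $z_k$, with winding numbers $J_k$, such that $|\Phi|=f$ outside $U$ and $|\Phi|\le f$ in $U$. Its potential satisfies (5). For $\sigma=+1$ and all large $A$, the state $A\Phi$ is stable in the sense of (8).*

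*The phase.* Choose a smooth positive $\rho\le f^2$ that equals $f^2$ outside $U$ and is constant on a small disk around each $z_k$. Put

$$\theta_*=\sum_kJ_k\arg(z-z_k),\qquad \Gamma=\sum_kJ_k\ln|z-z_k| .$$

Then $\nabla\theta_*=\nabla^\perp\Gamma$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Let $\eta_k$ be a cutoff supported in the $k$-th disk and equal to 1 near $z_k$. The field

$$B=\rho\nabla\theta_*-\sum_k\rho(z_k)\nabla^\perp(\eta_k\Gamma)$$

is smooth, vanishes near the $z_k$, and has $\int|B|^2/\rho\,dx<\infty$. The Riesz theorem provides a function $\chi$ with $\int\rho|\nabla\chi|^2dx<\infty$ and

$$\nabla\cdot(\rho\nabla\chi+B)=0 .$$

It is smooth, and harmonic near each $z_k$. The phase $\theta=\theta_*+\chi$ obeys $\nabla\cdot(\rho\nabla\theta)=0$ away from the $z_k$.

*The cores.* Near $z_k$, write $\theta=J_k\arg(z-z_k)+\operatorname{Im}H_k$ with $H_k$ holomorphic. Then $\zeta_k=(z-z_k)e^{H_k/J_k}$ is a local conformal coordinate in which $\theta=J_k\arg\zeta_k$. In particular, $\nabla|\zeta_k|\cdot\nabla\theta=0$. The density may therefore be multiplied by any function of $|\zeta_k|$ without violating the continuity equation.

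For small $\varepsilon$, take a smooth function $p_k$ on $(0,\infty)$ with values in $(0,1]$, equal to $(s/\varepsilon)^{|J_k|}$ for $s\le\varepsilon/2$ and to 1 for $s\ge\varepsilon$. Set

$$\Phi=\sqrt\rho\;e^{i\theta}\prod_kp_k(|\zeta_k|),$$

where each factor is extended by 1 outside its coordinate patch. Away from the zeros, $V=\Delta\Phi/\Phi$ is real by Eq. (4). Near $z_k$, the function $\Phi$ is a constant multiple of $\zeta_k^{J_k}$ or of $\bar\zeta_k^{\,|J_k|}$, so $V=0$ there. Together with (5), this shows that $\Phi$ is admissible. Its stability follows from Result I.

### 3.2. Solutions in closed form

When the charges have the same sign, an elementary solution is available. Let $F(z)=\prod_k(z-z_k)^{J_k}$ with $J_k>0$, and put $n=\sum_kJ_k$, $s=|F|^2$ and $p=(1+s)^{1/n}$. For any function $h$,

$$\Delta[F\,h(s)]=4|F'|^2(sh''+2h')F .$$

The choice $h=e^{-p}$ gives

$$\Phi=Fe^{-p},\qquad V=\frac{4|F'|^2\,p\,\left[sp-(n+1)s-2n\right]}{n^2(1+s)^2}.\tag{12}$$

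This $V$ is smooth and behaves as $4|z|^2$ at infinity, and each differentiation lowers its growth by one power. Hence it is a trap. Equations (3) and (12) give an explicit solution for every such cluster, and Result I makes it stable at large amplitude when $\sigma=+1$.

### 3.3. The stability of the Gaussian vortices

After rescaling, the vortices of Ref. [3] are

$$\Phi=z^Je^{-r^2},\qquad V=4(r^2-J-1),$$

and $g=S^2$, where $S$ is the amplitude parameter of that paper. Result I shows that, for $\sigma=+1$ and *every* $J\ge1$, they are stable for $S$ above a finite value $S_J=\sqrt{g_c}$. For the unit vortex we now prove

$$7<S_1\le30 .\tag{13}$$

Expand $v=\sum_lv_l(r)e^{il\vartheta}$. In the $l$-th sector the lowest eigenvalue of $-\Delta+V$ is $4(|l|-1)$, and $P$ couples $v_l$ only to $v_{2-l}$. Thus $Q_g\ge0$ if and only if

$$\int_0^\infty\Big[|v_0'|^2+|v_2'|^2+\frac{4|v_2|^2}{r^2}+(4r^2-8)\left(|v_0|^2+|v_2|^2\right)+gr^2e^{-2r^2}|\bar v_0+v_2|^2\Big]r\,dr\ge0\tag{14}$$

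for all $v_0,v_2$.

*The lower bound.* On the normalized modes $v_0\propto e^{-r^2}$ and $v_2\propto r^2e^{-r^2}$, the form (14) has diagonal entries $g/8-4$ and $3g/32+4$, and off-diagonal entry $g/(8\sqrt2)$. The determinant is $(g^2+32g-4096)/256$. Hence $g_c\ge16(\sqrt{17}-1)>49$.

*The upper bound.* Let $\lambda(r)$ be bounded, continuous and piecewise smooth, with $\lambda=O(r^2)$ at the origin. Expanding $\int|v'-(\lambda/r-2r)v|^2r\,dr\ge0$ and integrating by parts gives

$$\int\left[|v'|^2+(4r^2-8)|v|^2\right]r\,dr\ge-\int\frac{\Lambda|v|^2}{r}\,dr,\qquad\Lambda=\lambda^2+r\lambda'+4r^2(1-\lambda).$$

With $G=gr^4e^{-2r^2}$, it is therefore enough that

$$-\Lambda|v_0|^2+(4-\Lambda)|v_2|^2+G|\bar v_0+v_2|^2\ge0$$

at each $r$. This holds if

$$\Lambda<2\quad\text{and}\quad G\ge\frac{\Lambda(4-\Lambda)}{4-2\Lambda}.\tag{15}$$

Take $g=900$. Let $\lambda=ar^4-2r^2$ for $r\le0.3$ and $\lambda=3/2-2/(5r)$ for $r\ge0.3$, where $a=10400/243$ ensures continuity. Then

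$$\Lambda=\begin{cases}r^4\left[(ar^2-4)^2+4a-4\right],&r<0.3,\\[1mm] 1.57+(r-0.4)^2(r^{-2}-2),&r>0.3.\end{cases}$$

There are three ranges to check.

1. For $r<0.3$, we have $0\le\Lambda\le184r^4<3/2$. The fraction in (15) is at most $460r^4$, whereas $G\ge750r^4$.
2. For $0.3<r\le1.5$, the term $(r-0.4)^2(r^{-2}-2)=(1-0.4/r)^2(1-2r^2)$ is at most $0.092$, $0.04$ and $0.095$ on $[0.3,0.4]$, $[0.4,0.5]$ and $[0.5,1/\sqrt2]$, respectively, and is negative afterwards. So $\Lambda\le5/3$, and the fraction is at most $35/6$. The minimum of $G$ on $[0.3,1.5]$ is attained at $r=0.3$ and exceeds 6.
3. For $r>1.5$, we have $\Lambda<0$.

Thus (15) holds, and $g_c\le900$. This proves (13).

## 4. Knotted solutions of the three-dimensional Gross–Pitaevskii equation

A link is a finite union of disjoint smooth embedded closed curves.

**Result III.** *Let $f$ be an envelope on $\mathbb R^3$, $L$ an oriented link, and $U$ a bounded neighborhood of $L$. There is an admissible $\Phi$ with the following properties.*

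1. *The entire zero set of $\Phi$ is a link $L'$, as close to $L$ in the $C^1$ sense as desired and hence isotopic to it.*
2. *The differential of $\Phi$ has rank 2 on $L'$, and the phase increases by $2\pi$ around each oriented component.*
3. *One has $|\Phi|=f$ outside $U$ and $|\Phi|\le f$ in $U$, and the potential satisfies (5).*

*Consequently, for $\sigma=+1$ and all large $A$, the state $A\Phi$ is stable in the sense of (8).*

The last assertion follows from Result I. To construct $\Phi$, we deform $L$ so that an exact solution exists in a tube around it, and then continue that solution to the whole space.

*Removal of the twist.* Parametrize a component of $L$ by arclength as $\gamma(s)$, $0\le s\le\ell$. Let $(T,e_1,e_2)$ be a periodic right-handed orthonormal frame with $T=\gamma'$, and introduce the coordinates

$$x=\gamma(s)+y_1e_1+y_2e_2,\qquad y_1+iy_2=re^{i\vartheta}.$$

We choose the frames induced by a Seifert surface of $L$. By the Pontryagin construction [22], $e^{i\vartheta}$ then extends from thin tubes around the components to a smooth unimodular function $e^{i\theta_*}$ on $\mathbb R^3\setminus L$ that is constant outside a ball. This extension property survives isotopies of the framed link.

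We claim that a $C^1$-small deformation makes the total twist $W=\int_0^\ell e_1'\cdot e_2\,ds$ of every component vanish. Suppose $W\ne0$. Take a large $k\in(2\pi/\ell)\mathbb Z$ of the same sign as $W$, and set

$$\tilde\gamma=\gamma+\varepsilon(e_1\cos ks+e_2\sin ks),\qquad\varepsilon=a|k|^{-3/2},\qquad0\le a\le a_0 ,$$

where $a_0^2>2|W|/\ell$. The new unit tangent and the quantity $p=\tilde T\cdot e_1$ satisfy

$$\tilde T=T+O(|k|^{-1/2}),\qquad\tilde T'=-\varepsilon k^2(e_1\cos ks+e_2\sin ks)+O(1),\qquad p=-\varepsilon k\sin ks+O(\varepsilon).$$

We carry the frame along by setting $\tilde e_1=(e_1-p\tilde T)/\sqrt{1-p^2}$ and $\tilde e_2=\tilde T\times\tilde e_1$. Then

$$\tilde e_1'\cdot\tilde e_2=\frac{\det(\tilde T,\,e_1,\,e_1'-p\tilde T')}{1-p^2}=e_1'\cdot e_2-\varepsilon^2k^3\sin^2ks+O(|k|^{-1/2}).$$

The new total twist is therefore $W-\operatorname{sgn}(k)\,a^2\ell/2+O(|k|^{-1/2})$. For large $|k|$ it changes sign between $a=0$ and $a=a_0$, so it vanishes at some intermediate $a$. This proves the claim.

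We keep the original notation for the deformed link, again parametrized by arclength. Since now $W=0$, the angle $-\int_0^se_1'\cdot e_2\,ds$ is periodic. Rotating the frame through this angle gives a periodic *parallel* frame [23], with $e_j'=-\kappa_jT$, which retains the extension property.

*An exact solution in the tube.* For a parallel frame the metric is $h^2ds^2+dy_1^2+dy_2^2$, where $h=1-\kappa_1y_1-\kappa_2y_2$. Thus

$$\Delta=h^{-1}\partial_s\,h^{-1}\partial_s+h^{-1}\nabla_y\cdot h\nabla_y .$$

We use the substitution familiar from curved quantum waveguides [24]. Direct differentiation shows that $\Delta\Phi_0=V_0\Phi_0$ for

$$\Phi_0=c_0\frac{y_1+iy_2}{\sqrt h},\qquad V_0=\frac{\kappa_1^2+\kappa_2^2}{4h^2}+h^{-1/2}\partial_s\left(h^{-1}\partial_sh^{-1/2}\right).\tag{16}$$

The potential $V_0$ is real and smooth, including on the curve itself. The phase of $\Phi_0$ is $\vartheta$, so no current crosses any torus $r=\text{const}$.

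*Continuation to the whole space.* We surround the tube by a layer of low but positive density, beyond which the amplitude returns to $f$. The outer phase is found from the continuity equation, so no further zeros can appear. The layer makes the influence of the outer flow on the tube small, and the coercivity estimate (11), applied inside the tube, allows this influence to be absorbed exactly. The Appendix carries out these steps and completes the proof of Result III.

## 5. Conclusions

We have shown that the inverse method imposes no restriction on the positions and charges of finitely many planar vortices, or on the knot and link type of closed vortex lines. Each pattern is the complete zero set of a stationary state in a smooth, non-rotating, asymptotically harmonic trap, with the density prescribed away from the cores. For repulsive interactions, every such state is nonlinearly stable above the finite threshold (7). The mechanism is that pure phase perturbations cannot lower the second variation of the energy, while density perturbations become costly at large amplitude. In particular, the repulsive Gaussian vortices of Ref. [3] are stable at large amplitude for every charge.

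The potential (3) depends on the amplitude and pins the vortices, so these results do not concern purely harmonic traps. In 3D the potential is not obtained in closed form, and the shape of the link is prescribed only up to a small deformation. Failure to be an energy minimum, as in Result I(b), does not by itself imply dynamical instability. Stability below the threshold, and for the attractive nonlinearity, is not decided here.

## Appendix: Matching of the tube solution to the prescribed density

Decoupling regions by a small coefficient is a known device; compare Refs. [9,25]. Here it is combined with a fixed-point argument that keeps the potential real and smooth. We use standard Schauder estimates and Schauder's fixed-point theorem [26], with a fixed exponent $0<\alpha<1$.

Choose $R$ so small that the tubes $r\le6R$ are embedded, disjoint and contained in $U$, and that $\theta_*=\vartheta$ in them. Define

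$$D=\{r<4R\},\qquad\Sigma=\{R<r<4R\},\qquad K=\{2R\le r\le3R\},\qquad\Omega=\mathbb R^3\setminus\{r\le R\}.$$

The set $\Omega$ is connected. Choose $c_0>0$ in Eq. (16) so that $|\Phi_0|\le f/2$ in $D$. On $\partial D$ we have $\partial_r\Phi_0=\beta\Phi_0$ with a smooth real function $\beta$.

*Step 1: the tube with a small source.* Work in one component of $D$, and let

$$Q(v)=\int_D\left(|\nabla v|^2+V_0|v|^2\right)dx-\int_{\partial D}\beta|v|^2dS .$$

The derivation of (9)–(11) applies to $\Phi_0$, with $H^1(D)$ in place of $X$. The boundary term cancels the one produced by integration by parts, and it is of lower order by the trace inequality. Hence, for some auxiliary constant $g_1$, the real-linear symmetric operator

$$\mathcal Lv=-\Delta v+V_0v+2g_1\Phi_0\operatorname{Re}(\bar\Phi_0v),\qquad\partial_rv=\beta v\ \text{ on }\partial D,$$

has kernel $\mathbb R\,i\Phi_0$. By the Fredholm alternative, its range in $C^\alpha$ is the orthogonal complement of $i\Phi_0$ for the real $L^2$ product.

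Let $q\in C^\alpha$ be real, supported in $K$, and of zero integral. Consider the equation

$$-\Delta\Psi+\left[V_0+g_1\left(|\Psi|^2-|\Phi_0|^2\right)\right]\Psi+i\nu\Psi+\frac{iq}{\bar\Psi}=0\tag{17}$$

for $\Psi\in C^{2,\alpha}(\bar D)$ and $\nu\in\mathbb R$, subject to $\partial_r\Psi=\beta\Psi$ on $\partial D$ and $\operatorname{Im}\int_D\bar\Phi_0\Psi\,dx=0$. The last term in (17) is taken to be zero outside $K$. It is well defined for $\Psi$ near $\Phi_0$.

At $(\Psi,\nu,q)=(\Phi_0,0,0)$, the linearization $(v,\nu)\mapsto\mathcal Lv+i\nu\Phi_0$ is an isomorphism. The implicit function theorem gives a solution $\Psi_q$ that depends continuously on small $q$. Put $j_q=\operatorname{Im}(\bar\Psi_q\nabla\Psi_q)$. Multiplying (17) by $\bar\Psi_q$ and taking imaginary parts gives $\nabla\cdot j_q=q+\nu|\Psi_q|^2$. The normal component of $j_q$ vanishes on $\partial D$, so integration yields $\nu=0$. Thus

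$$\nabla\cdot j_q=q .\tag{18}$$

We do this in every tube. Let $\mathcal B$ be a small closed $C^\alpha$ ball, centered at zero, of sources supported in $K$ with zero integral in each tube. By shrinking $\mathcal B$, we make all $\Psi_q$ as close to $\Phi_0$ in $C^{2,\alpha}$ as needed. Then the following hold uniformly for $q\in\mathcal B$:

- $\Psi_q$ has exactly one zero in each normal disk, and this zero is nondegenerate and of positive degree;
- these zeros form a link in $r<R/2$ that is as $C^1$-close to the axes as desired;
- $|\Psi_q|\le f$ in $D$;
- in $\Sigma$, the modulus $|\Psi_q|$ is bounded away from zero, and the phase $\theta_q$ differs from $\vartheta$ by a single-valued function.

*Step 2: the outer phase.* For $n\ge2$, take a smooth cutoff $0\le\zeta_n\le1$ that equals 1 for $r\le4R-R/n$ and 0 for $r\ge4R-R/(2n)$. Take also a smooth function $m_n$ with $1/n\le m_n\le1$, equal to $1/n$ for $r\le5R$ and to 1 outside the tubes $r<6R$. Define

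$$\rho=\zeta_n|\Psi_q|^2+(1-\zeta_n)m_nf^2 .$$

Then $0<\rho\le f^2$ in $\Omega$, and $\rho=f^2$ outside $U$.

Let $\mathcal H$ be the Hilbert space of real functions on $\Omega$, modulo constants, with $\int_\Omega f^2|\nabla v|^2dx<\infty$. By the Riesz theorem there is a unique $\chi\in\mathcal H$ such that $\theta=\theta_*+\chi$ satisfies

$$\int_\Omega\rho\nabla\theta\cdot\nabla v\,dx=\int_\Sigma j_q\cdot\nabla v\,dx\quad\text{for all }v\in\mathcal H.\tag{19}$$

In particular, $\nabla\cdot(\rho\nabla\theta)=q$ in $\Omega$.

The integral $\int_\Sigma|j_q|^2/\rho\,dx$ is bounded uniformly in $n$ and $q$. Indeed, $\rho\ge c$ in $\Sigma$, except in a layer of volume $O(1/n)$ where $\rho\ge c/n$. Taking $v=\chi$ in (19) and applying the Cauchy–Schwarz inequality gives

$$\int_\Omega\rho|\nabla\theta|^2dx\le C,\tag{20}$$

with $C$ independent of $n$ and $q$.

In the $l$-th component of $\Sigma$, put $\xi=\theta-\theta_q-c_l$. This function is single-valued, and we choose the constant $c_l$ so that its mean over the corresponding component of $K$ is zero. Equation (19) shows that

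$$\nabla\cdot\left(|\Psi_q|^2\nabla\xi\right)=0\quad\text{for }R<r<7R/2,\tag{21}$$

with the homogeneous Neumann condition at $r=R$ in the weak sense.

*Step 3: the mismatch is small.* We claim that

$$\sup_{q\in\mathcal B}\|\xi\|_{C^{2,\alpha}(K)}\to0\quad\text{as }n\to\infty .\tag{22}$$

Take any sequence $n\to\infty$ with $q_n\in\mathcal B$. After passing to a subsequence, $\Psi_{q_n}$ converges in $C^2(\bar D)$ to some $\Psi$ that does not vanish in $\bar\Sigma$. By (20) and the Poincaré inequality, we may also assume that $\xi_n$ converges to some $\xi_\infty$, weakly in $H^1$ and strongly in $L^2$, on every shell $R<r<r'$ with $r'<4R$. The bound on the gradients is independent of $r'$, so $\xi_\infty\in H^1(\Sigma)$.

The fields $\rho\nabla\theta-j_{q_n}$ are bounded in $L^2(\Sigma)$ and equal $|\Psi_{q_n}|^2\nabla\xi_n$ for $r<4R-R/n$. They therefore converge weakly to $|\Psi|^2\nabla\xi_\infty$. In the layer $4R<r<5R$ we have $\rho\le C/n$, so (20) shows that $\rho\nabla\theta\to0$ in $L^2$ there.

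Now take any smooth $v$ on $\bar\Sigma$ and extend it so that it vanishes outside the tubes $r<5R$. Passing to the limit in (19) gives

$$\int_\Sigma|\Psi|^2\nabla\xi_\infty\cdot\nabla v\,dx=0 .$$

By density we may take $v=\xi_\infty$. Hence $\xi_\infty$ is locally constant, and it vanishes by the normalization. Interior Schauder estimates for Eq. (21), which are uniform in $q$, turn the $L^2$ convergence into (22).

*Step 4: exact matching.* Fix a smooth function $\eta(r)$ that equals 0 for $r\le9R/4$ and 1 for $r\ge11R/4$. Define

$$\mathcal M_n(q)=-\nabla\cdot\left[|\Psi_q|^2\nabla(\eta\xi)\right]\quad\text{in }K,$$

and extend it by zero. By Eq. (21), this function is supported in the interior of $K$. Its integral in each tube is minus the flux of $|\Psi_q|^2\nabla\xi$ through $r=3R$, which vanishes by (21) and the Neumann condition. By (22), $\|\mathcal M_n(q)\|_{C^{1,\alpha}}\to0$ uniformly on $\mathcal B$.

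Fix a large $n$. Then $\mathcal M_n$ maps $\mathcal B$ into a compact subset of $\mathcal B$. It is also continuous. Indeed, $\rho/f^2$ and $j_q$ depend continuously on $q$ in the uniform norm, and $\rho/f^2$ is bounded below. So $\xi$ depends continuously on $q$ in $L^2(K)$ and, by interpolation with its $C^{2,\alpha}$ bound, in $C^{1,\alpha}(K)$. This suffices, since Eq. (21) gives

$$\mathcal M_n(q)=-2|\Psi_q|^2\nabla\eta\cdot\nabla\xi-\xi\,\nabla\cdot\left(|\Psi_q|^2\nabla\eta\right).$$

Schauder's theorem now provides $q\in\mathcal B$ with $\mathcal M_n(q)=q$. This source is smooth. If $q\in C^{k,\alpha}$, then $\Psi_q$ is locally $C^{k+2,\alpha}$ by (17), and $\xi\in C^{k+2,\alpha}(K)$ by (21). The last formula then gives $q\in C^{k+1,\alpha}$. Consequently $\Psi_q$, $\rho$ and $\theta$ are smooth as well.

Finally, set

$$\Phi=\begin{cases}\Psi_q\,e^{i(c_l+\eta\xi)}&\text{in the }l\text{-th tube, for }r<7R/2,\\[1mm] \sqrt\rho\;e^{i\theta}&\text{outside the tubes }r\le3R.\end{cases}$$

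The two expressions agree where they overlap. In the first region, the divergence of the current is $q-\mathcal M_n(q)=0$, by Eqs. (18) and (21). In the second, it vanishes by (19). Thus $V=\Delta\Phi/\Phi$ is real and smooth away from the zeros. For $r<2R$, Eq. (17) gives

$$V=V_0+g_1\left(|\Psi_q|^2-|\Phi_0|^2\right),$$

which is also smooth across the zeros. Estimate (20) gives $\Phi\in X$ and property (5), so $\Phi$ is admissible. Its zeros are exactly those of $\Psi_q$, and $|\Phi|^2=\rho$. This proves Result III.

## References

1. L. P. Pitaevskii and S. Stringari, *Bose–Einstein Condensation* (Clarendon, Oxford, 2003).
2. K. Henderson, C. Ryu, C. MacCormick, and M. G. Boshier, New J. Phys. **11**, 043030 (2009); G. Gauthier *et al.*, Optica **3**, 1136 (2016).
3. B. A. Malomed and Y. A. Stepanyants, Chaos **20**, 013130 (2010); arXiv:1003.2701.
4. F. Cooper, A. Khare, J. F. Dawson, E. G. Charalampidis, and A. Saxena, arXiv:2309.08789; see also arXiv:2303.02275.
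5. L. Wu, L. Li, J.-F. Zhang, D. Mihalache, B. A. Malomed, and W. M. Liu, arXiv:1006.3695.
6. J. C. Bronski, L. D. Carr, B. Deconinck, J. N. Kutz, and K. Promislow, Phys. Rev. E **63**, 036612 (2001); B. Deconinck, B. A. Frigyik, and J. N. Kutz, arXiv:cond-mat/0101478.
7. Y. Liu and L. Zhao, arXiv:2612.09577.
8. S. Jimbo, Y. Morita, and J. Zhai, Commun. Partial Differ. Equ. **20**, 2093 (1995); J. Rubinstein and P. Sternberg, Commun. Math. Phys. **179**, 257 (1996).
9. X.-Y. Chen, S. Jimbo, and Y. Morita, SIAM J. Math. Anal. **29**, 903 (1998); S. Jimbo and Y. Morita, J. Differ. Equ. **155**, 153 (1999).
10. N. André, P. Bauman, and D. Phillips, Ann. Inst. H. Poincaré Anal. Non Linéaire **20**, 705 (2003).
11. J. A. Montero, P. Sternberg, and W. P. Ziemer, Commun. Pure Appl. Math. **57**, 99 (2004); R. L. Jerrard, ESAIM Control Optim. Calc. Var. **13**, 35 (2007).
12. M. V. Berry, Found. Phys. **31**, 659 (2001).
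13. A. Enciso, D. Hartley, and D. Peralta-Salas, J. Eur. Math. Soc. **20**, 301 (2018); see also arXiv:1603.03214.
14. A. Enciso and D. Peralta-Salas, Commun. Math. Phys. **387**, 1111 (2021); M. del Pino, R. Juneman, M. Musso, and J. Wei, arXiv:2609.13078.
15. D. Proment, M. Onorato, and C. F. Barenghi, Phys. Rev. E **85**, 036306 (2012); D. Kleckner, L. H. Kauffman, and W. T. M. Irvine, Nat. Phys. **12**, 650 (2016).
16. V. P. Ruban, arXiv:1711.00280; C. Ticknor, V. P. Ruban, and P. G. Kevrekidis, arXiv:1903.02042.
17. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003), Sec. 9.2; R. Carles, Commun. Math. Sci. **9**, 937 (2011).
18. L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions* (CRC, Boca Raton, 1992), Sec. 4.7.
19. M. R. Hestenes, Pacific J. Math. **1**, 525 (1951).
20. H. Federer, *Geometric Measure Theory* (Springer, Berlin, 1969), Sec. 3.4.8.
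21. A. Borel and A. Haefliger, Bull. Soc. Math. France **89**, 461 (1961).
22. D. Rolfsen, *Knots and Links* (Publish or Perish, Berkeley, 1976), Ch. 5; J. Milnor, *Topology from the Differentiable Viewpoint* (University Press of Virginia, Charlottesville, 1965), Sec. 7.
23. R. L. Bishop, Amer. Math. Monthly **82**, 246 (1975).
24. P. Duclos and P. Exner, Rev. Math. Phys. **7**, 73 (1995).
25. A. Enciso, D. Hartley, and D. Peralta-Salas, J. Funct. Anal. **271**, 182 (2016).
26. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, Berlin, 2001), Chs. 6, 8 and 11.
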